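\documentclass[leqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,indentfirst,url}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\lm}{\varprojlim}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Inverse limits of injectives]%
{Any directed set of uncountable cofinality presents every module
as an inverse limit of injectives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is shown that for any ring $R$ and any directed set $I$ of
uncountable cofinality, every $R$-module is the inverse limit of an
$I$-indexed system of injectives and split surjections.
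For one-to-one maps, it is enough that $I$ have no greatest element.
Unless $R$ is semisimple, both conditions on $I$ are necessary.
Both constructions are extended to Grothendieck categories, where the
cofinality needed in the surjective case can be arbitrarily large.

For countable surjective systems of injectives, the direct summands of
the limits are determined over every countable commutative domain, and
the limits themselves over $\Z$.
For groups of more than $(2^{\aleph_0})^{+\omega}$ elements, the
completeness of the latter list is proved under the singular cardinal
hypothesis.
\end{abstract}
\maketitle

Bergman \cite[Theorems~2 and~4]{GB} showed that every module is an
inverse limit of injectives and one-to-one maps, and that over a left
Noetherian ring one can instead use surjective maps, indexed by
$\omega_1$.
Zhang \cite[Theorems~A and~B]{CZ} has recently proved that over any ring,
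$\omega$ will serve as index set in the first case and $\omega_1$ in the
second, with the surjections split.
Which other index sets will serve?

Theorem~\ref{T.main} below gives the full answer, which is the same for
all non-semisimple rings: those of infinite cofinality in the
one-to-one case, and those of uncountable cofinality in the surjective
case.
The main new step is a combinatorial fact, Lemma~\ref{L.separate}.

In \S\ref{S.questions} we list some questions.
The first is the one question of \cite{GB} not settled in \cite{CZ}, which
asks for the limits of \emph{countable} surjective systems of injectives.
Zhang describes the direct summands of such limits over hereditary
commutative Noetherian rings with countable spectrum.
In \S\ref{S.ctbl} we describe the summands over a class of domains that
need be neither hereditary nor Noetherian, and, over $\Z$, we classify the
limits themselves, subject to a hypothesis of cardinal arithmetic when the
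group is very large.
In \S\ref{S.groth} we pass to Grothendieck categories.
There the surjective theorem holds for all index sets of large enough
cofinality, but can fail for $\omega_1$.

Rings are associative and have $1$; modules are unital left modules.
Directed sets are nonempty and upward directed, and connecting maps run
from larger indices to smaller.
The \emph{cofinality} of a directed set is the least cardinality of a
cofinal subset; it is $1$ if there is a greatest element, and is infinite
otherwise.
We write $N^S$ for a direct product and $N^{(S)}$ for a direct sum of
copies of $N$.
The set theory we use can be found in \cite[Chapters~5 and~8]{TJ}.

\section{Main results}\label{S.main}

Henkin \cite{LH} showed that every directed set $I$ of uncountable
cofinality indexes a surjective system of nonempty sets with empty limit.
We shall use the following form of his construction; compare the
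simplified treatment in \cite{emptylim}.
For $i\in I$, let
\begin{equation}\label{d.S}
S_i\ =\ \{(k_1,\dots,k_n)\mid n\geq1,\ k_1,\dots,k_n\in I,\ k_n\geq i,\
k_m\not\geq i\text{ for }m<n\}.
\end{equation}
For $i\leq j$, let $\pi_{ij}:S_j\to S_i$ cut a sequence off after its
first term that is $\geq i$.
This is an inverse system of nonempty sets.
Each $\pi_{ij}$ is surjective, since a member of $S_i$ either lies in
$S_j$ already, or does so once the term $j$ is appended.

We need more than the emptiness of the limit.

\begin{lemma}\label{L.separate}
Let $\kappa$ be an infinite regular cardinal and $I$ a directed set of
cofinality $>\kappa$.
For each $j\in I$ let a subset $T_j\subseteq S_j$ of cardinality
$<\kappa$ be given.
Then for every $i\in I$ there are indices $j,j'\geq i$ and $k\geq j,j'$,
a set $Z$, and maps $h:S_j\to Z$, $h':S_{j'}\to Z$, $q:Z\to S_i$, such that
\begin{equation}\label{d.separate}
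h\,\pi_{jk}=h'\,\pi_{j'k},\qquad q\,h=\pi_{ij},\qquad
h(T_j)\cap h'(T_{j'})=\emptyset.
\end{equation}
\end{lemma}

\begin{proof}
We choose indices $j_\alpha\geq i$ $(\alpha<\kappa^+)$ recursively.
Let $L_\alpha$ be the set of elements of $I$ that are $\leq$ some term of
some sequence in $\bigcup_{\xi<\alpha}T_{j_\xi}$.
There are at most $\kappa$ such terms, so $L_\alpha\neq I$.
Let $j_\alpha$ be a common upper bound of $i$ and an element outside
$L_\alpha$; thus $j_\alpha\notin L_\alpha$.
The $L_\alpha$ form an ascending chain of down-sets, and
$L_\alpha=\bigcup_{\gamma<\alpha}L_\gamma$ when $\alpha$ is a limit
ordinal.

Suppose $\alpha$ has cofinality $\kappa$.
The members of $T_{j_\alpha}$ have fewer than $\kappa$ terms altogether,
so those of their terms which lie in $L_\alpha$ all lie in
$L_{\gamma(\alpha)}$ for some $\gamma(\alpha)<\alpha$.
The ordinals of cofinality $\kappa$ are stationary in $\kappa^+$, so by
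Fodor's pressing-down lemma there are two of them, $\alpha<\beta$, with
$\gamma(\alpha)=\gamma(\beta)$.
Call this common value $\gamma$, put $j=j_\alpha$ and $j'=j_\beta$, and
take any $k\geq j,j'$.

Neither $j$ nor $j'$ lies in the down-set $L_\gamma$.
Hence every sequence $s$ in $S_j$, $S_{j'}$ or $S_k$ has its last term
outside $L_\gamma$.
Let $e(s)$ be its \emph{first} term outside $L_\gamma$.
Put $Z=S_i\times I$, let $q$ be the first projection, and define
\[
h(s)=(\pi_{ij}(s),\,e(s)),\qquad h'(s)=(\pi_{ij'}(s),\,e(s)).
\]
If $s\in S_k$, then $\pi_{jk}(s)$ and $\pi_{j'k}(s)$ are initial segments
of $s$ containing a term outside $L_\gamma$, so $e$ has the same value on
all three.
This gives the first equation of~\eqref{d.separate}, and the second is
immediate.
Finally, for $s\in T_j$ we have $e(s)\in L_{\alpha+1}\subseteq L_\beta$.
For $s\in T_{j'}$ we have $e(s)\notin L_\beta$, because every term of $s$
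that lies in $L_\beta$ lies in $L_\gamma$.
So $h(T_j)$ and $h'(T_{j'})$ are disjoint.
\end{proof}

For an abelian group $D$, we make $S\mapsto D^{(S)}$ a functor by letting
a set map $h$ act by the homomorphism $h_*$ that sums over the fibers
of $h$.

\begin{lemma}\label{L.zero}
If $I$ has uncountable cofinality, then $\lm_I D^{(S_i)}=0$ for every
abelian group $D$.
\end{lemma}

\begin{proof}
Let $(x_j)_{j\in I}$ be an element of the limit, and let $i\in I$.
Apply Lemma~\ref{L.separate} with $\kappa=\aleph_0$ and $T_j$ the support
of $x_j$.
The elements $h_*(x_j)$ and $h'_*(x_{j'})$ are equal, both being
$(h\pi_{jk})_*(x_k)$, and they have disjoint supports.
So they are zero, and $x_i=q_*h_*(x_j)=0$.
\end{proof}

The idea of linearizing a system with empty limit is due to Higman and
Stone \cite[\S3]{HS}.
Their argument, which is the one used in \cite{GB} and \cite{CZ}, bounds
the sizes of the supports, and for this relies on countable sets of
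indices having upper bounds.
Lemma~\ref{L.zero} needs no such assumption.
(It also shows that the directed sets of countable cofinality are the only
ones over which all surjective systems of nonzero abelian groups have
nonzero limit, a converse anticipated, but not proved, in
\cite[Notes~2]{RD}.)

To get from Lemma~\ref{L.zero} to arbitrary modules, we use the pullbacks
of \cite[Theorem~4]{GB} and the coinduced modules of
\cite[Theorem~A]{CZ}.

\begin{theorem}\label{T.onto}
Let $R$ be a ring and $I$ a directed set of uncountable cofinality.
Then every $R$-module $A$ is the inverse limit of an $I$-indexed system
of injective modules and split surjections.
\end{theorem}

\begin{proof}
The functor $H=\Hom_\Z(R,-)$ from abelian groups to $R$-modules is right
adjoint to the forgetful functor, which is exact.
So $H$ respects inverse limits and takes divisible groups to injective
modules.
Embed $A$ in an injective module $M$, and the additive group of $M/A$ in a
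divisible group $D$.
The adjoint map from $M/A$ to $N=H(D)$ is one-to-one, so we have an exact
sequence
\begin{equation}\label{d.seq}
0\ \to\ A\ \to\ M\ \xrightarrow{\ f\ }\ N,\qquad M,\,N\text{ injective}.
\end{equation}
Put $\Phi(S)=H(D^{(S)})$.
In view of Lemma~\ref{L.zero},
\begin{equation}\label{d.Phi}
\begin{minipage}[c]{0.85\textwidth}
$\Phi$ is a functor on sets with injective values, its value on a
one-point set is $N$, and $\lm_I\Phi(S_i)=0$.
\end{minipage}
\end{equation}
The rest of the proof uses only \eqref{d.seq} and~\eqref{d.Phi}.

Let $\varepsilon_i:\Phi(S_i)\to N$ be induced by the map of $S_i$ to a
point, and let $P_i$ be the kernel of
\[
M\oplus\Phi(S_i)\ \to\ N,\qquad (m,x)\ \mapsto\ \varepsilon_i(x)-f(m).
\]
Since $S_i\neq\emptyset$, $\varepsilon_i$ has a right inverse, and hence
so does the displayed map.
Thus $P_i$ is a direct summand of an injective, and is injective.

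For any set map $g:S_j\to S_i$ we have
$\varepsilon_i\Phi(g)=\varepsilon_j$, so $\mathrm{id}_M\oplus\Phi(g)$
carries $P_j$ into $P_i$.
Applied to the $\pi_{ij}$, this makes the $P_i$ an inverse system.
Applied to right inverses of the $\pi_{ij}$, it shows that the connecting
maps are split surjections.
An element of $\lm P_i$ consists of an $m\in M$ and an element $(x_i)$ of
$\lm\Phi(S_i)$ with $\varepsilon_i(x_i)=f(m)$ for all $i$.
By~\eqref{d.Phi} the $x_i$ are zero, so the limit is $\ker f=A$.
\end{proof}

For one-to-one maps we use a familiar algebraic analog of the Banach
limit.
Let $I$ be a directed set with no greatest element, $N$ a module, and
$N_i\subseteq N^I$ the submodule of families supported in
$\{j\mid j\leq i\}$.
By a \emph{generalized limit} we shall mean a homomorphism
$\ell:N^I\to N$ which annihilates every $N_i$ and sends each constant
family to its value.
The directed union $\bigcup_i N_i$ contains no nonzero constant family;
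hence
\begin{equation}\label{d.ell}
\text{if $N$ is injective, there is a generalized limit $N^I\to N$.}
\end{equation}

\begin{theorem}\label{T.into}
Let $R$ be a ring and $I$ a directed set with no greatest element.
Then every $R$-module $A$ is the inverse limit of an $I$-indexed system
of injective modules and inclusions.
\end{theorem}

\begin{proof}
We modify the construction of \cite[Theorem~2]{GB}.
Take a sequence~\eqref{d.seq} and a generalized limit $\ell:N^I\to N$, and
let $P_i$ be the kernel of
\[
M\oplus N^I\ \to\ N\oplus N^{\{j\,\mid\,j\leq i\}},\qquad
(m,x)\ \mapsto\ \bigl(\ell(x),\ (x_j-f(m))_{j\leq i}\bigr).
\]
This map has the right inverse $(n,y)\mapsto(0,x)$, where $x_j=y_j$ for
$j\leq i$ and $x_j=n$ for all other $j$.
So $P_i$ is injective.
The $P_i$ decrease as $i$ increases.
A pair $(m,x)$ lies in all of them if and only if $x$ is constant with
value $f(m)$ and $\ell(x)=0$; that is, if and only if $f(m)=0$ and $x=0$.
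Thus $\bigcap_iP_i\cong A$.
\end{proof}

We turn to the converses.
As in \cite{CZ}, let $\LL_R$ be the class of inverse limits of towers
$\cdots\to E_1\to E_0$ of injective $R$-modules and surjections.
Passing to a cofinal chain, one sees that $\LL_R$ contains the limit of
every surjective system of injectives whose index set has cofinality
$\leq\aleph_0$.

Call a module $A$ \emph{complete} for a chain of submodules
$A=A_0\supseteq A_1\supseteq\cdots$ if the map $A\to\lm A/A_n$ is
bijective.
In the topology defined by such a chain, every series $\sum a_n$ with
$a_n\in A_n$ converges; and by choosing coset representatives we see that
\begin{equation}\label{d.card}
|A_n|\ =\ \prod_{j\geq n}c_j,\qquad\text{where }c_j=|A_j/A_{j+1}|.
\end{equation}
Since we may start any tower with $E_0=0$, a module $A$ lies in $\LL_R$
if and only if
\begin{equation}\label{d.chain}
\text{$A$ is complete for a chain $(A_n)$ such that all $A/A_n$ are
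injective.}
\end{equation}

\begin{lemma}\label{L.sum}
For every $R$-module $B$ that is not injective, there is a cardinal
$\lambda$ such that $B^{(\lambda)}\notin\LL_R$.
\end{lemma}

\begin{proof}
Let $\lambda_0=|B|+\aleph_0$, $\lambda_{m+1}=2^{\lambda_m}$ and
$\lambda=\sup_m\lambda_m$.
Suppose that $A=B^{(\lambda)}$, which has cardinality $\lambda$,
satisfies~\eqref{d.chain}.
If for every $m$ there were infinitely many $j$ with $c_j>\lambda_m$,
then \eqref{d.card} and K\"onig's inequality would give
$|A|\geq\prod_m\lambda_m^+>\sum_m\lambda_m=\lambda$.
So there are $m$ and $n$ such that $c_j\leq\lambda_m$ for all $j\geq n$,
whence $|A_n|\leq\lambda_m^{\aleph_0}\leq\lambda_{m+1}<\lambda$.
Some coordinate projection $A\to B$ therefore annihilates $A_n$.
This makes $B$ a direct summand of the injective module $A/A_n$, a
contradiction.
\end{proof}

\begin{theorem}\label{T.main}
Let $R$ be a ring that is not semisimple Artinian, and $I$ a directed set.

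\textup{(a)} Every $R$-module is the limit of an $I$-indexed system of
injectives and one-to-one maps if and only if $I$ has infinite cofinality.

\textup{(b)} Every $R$-module is the limit of an $I$-indexed system of
injectives and surjective maps if and only if $I$ has uncountable
cofinality.
The surjections can then be taken to be split.
\end{theorem}

\begin{proof}
Sufficiency is given by Theorems~\ref{T.into} and~\ref{T.onto}.
For necessity, note that $R$ has a non-injective module $B$.
If $I$ has a greatest element, all $I$-indexed limits of injectives are
injective, so $B$ is not one.
If $I$ has cofinality $\leq\aleph_0$, the module $B^{(\lambda)}$ of
Lemma~\ref{L.sum} is not a limit of the kind in~(b).
\end{proof}

\section{Questions}\label{S.questions}

Lemma~\ref{L.sum} shows that $\LL_R$ contains all modules only when $R$ is
semisimple, but does not tell us what it does contain.

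\begin{question}[{\cite[Question~7]{GB}}]\label{Q.ctbl}
How can the class $\LL_R$ be described?
\end{question}

Our answer for $R=\Z$, in the next section, has a set-theoretic
hypothesis which we have not been able to remove.

\begin{question}\label{Q.ZFC}
Is Theorem~\ref{T.groups} true without the assumption~\eqref{d.SCH}?
\end{question}

The results of \S\ref{S.groth} raise one more.

\begin{question}\label{Q.groth}
In which Grothendieck categories is every object an $\omega_1$-indexed
limit of injectives and epimorphisms?
Is this so in all the locally finitely presented ones?
\end{question}

\section{Partial results on Question~\ref{Q.ctbl}}\label{S.ctbl}

In this section $R$ is a commutative domain with field of fractions $K$.
For a module $A$, let $A_{\mathrm{div}}$ be the sum of the images of all
homomorphisms $K\to A$.
This is a divisible submodule; and since $\Hom_R(K,A)$ is a $K$-vector
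space, each of its elements is the image of any prescribed nonzero element
of $K$ under a single homomorphism.
The condition
\begin{equation}\label{d.W}
\text{$A$ has injective dimension $\leq1$, and $\Ext^1_R(K,A)=0$}
\end{equation}
defines what are called \emph{Warfield cotorsion} modules
\cite[Chapter~XIII]{FS}; over $\Z$ these are the cotorsion groups.

When $K$ is countably generated as an $R$-module, for instance when $R$ is
countable, we fix nonzero elements $s_0=1,s_1,s_2,\dots$ of $R$, each
dividing the next, with $K=\bigcup_n s_n^{-1}R$.
Thus every nonzero element of $R$ divides almost all the $s_n$.

Part~(a) of the next lemma follows from \cite[Lemma~8]{GB}, and part~(b)
from \cite[Lemmas~3.1 and~3.2]{CZ}.
We include short direct proofs.

\begin{lemma}\label{L.nec}
Suppose $K$ is countably generated and $A$ satisfies~\eqref{d.chain}, and
let $D=A_{\mathrm{div}}$.
Then

\textup{(a)} $D+A_k=A$ for all $k$; hence $A_k=(D\cap A_k)+A_l$ whenever
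$l\geq k$.

\textup{(b)} $A$ satisfies~\eqref{d.W}.

\textup{(c)} If $u_n\in D\cap A_n$ for all $n$, then $\sum_n s_nu_n\in D$.
\end{lemma}

\begin{proof}
Put $t_n=s_{n+1}/s_n$, and consider the system of equations
\begin{equation}\label{d.eqns}
x_n-t_nx_{n+1}\ =\ a_n\qquad(n\geq0).
\end{equation}
If $a_n\in A_{n+k}$ for all $n$, it has the solution
$x_n=\sum_{j\geq n}(s_j/s_n)a_j$, in which $x_0\in A_k$.

(a) Let $y_0\in A$.
The modules $A/A_{n+k}$ are divisible, so we can choose $y_1,y_2,\dots$
such that $a_n=y_n-t_ny_{n+1}$ lies in $A_{n+k}$.
With $x_n$ as above, $s_n^{-1}\mapsto y_n-x_n$ defines a homomorphism
$K\to A$.
So $y_0=(y_0-x_0)+x_0\in D+A_k$.

(b) The module $A$ is the kernel of the usual difference map of
$\prod_nA/A_n$ to itself, which is onto because the tower is surjective.
So $A$ has injective dimension $\leq1$.
The telescope resolution of $K=\bigcup s_n^{-1}R$ shows that
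$\Ext^1_R(K,A)=0$ if~\eqref{d.eqns} is solvable for all choices of the
$a_n\in A$.
By~(a) it suffices to treat the case where each $a_n$ lies in $A_n$, which
we have done, and the case where each lies in $D$, where we can solve
recursively by divisibility.

(c) Choose $h_n:K\to A$ with $h_n(s_n^{-1})=u_n$.
For each $y\in K$ we have $h_n(y)\in Ru_n\subseteq A_n$ for almost all
$n$.
So $\sum h_n$ converges pointwise to a homomorphism, whose value at $1$ is
$\sum s_nu_n$.
\end{proof}

To construct members of $\LL_R$, we adapt a completion argument which
Zhang gives for Dedekind domains.

\begin{lemma}[{after \cite[proof of Proposition~3.5]{CZ}}]\label{L.build}
Let $F$ be a module, and $X$ a submodule of $F^\omega$ which contains
$F^{(\omega)}$ and has injective dimension $\leq1$.
If $X$ embeds in an injective module $E$, then
$E\oplus(F^\omega/X)\in\LL_R$.
\end{lemma}

\begin{proof}
Let $X_n$ consist of the elements of $X$ whose first $n$ components are
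zero.
Then $X=F^n\oplus X_n$, so $X_n$ has injective dimension $\leq1$, and
$E/X_n$ is injective.
Thus $L=\lm E/X_n$ lies in $\LL_R$.
Since $\bigcap X_n=0$, $E$ embeds in $L$.
The kernel of $L\to E/X$ is $\lm X/X_n=F^\omega$; so within $L$ we have
$E+F^\omega=L$ and $E\cap F^\omega=X$.
Hence $L/E\cong F^\omega/X$, and $E$, being injective, splits off.
\end{proof}

\begin{theorem}\label{T.domain}
Let $B$ be a module satisfying~\eqref{d.W} over a commutative domain $R$.
Then $K^{(\lambda)}\oplus B\in\LL_R$ for all sufficiently large cardinals
$\lambda$; if $R$ is countable, for all $\lambda\geq|B|^{\aleph_0}$.

Consequently, if $K$ is countably generated, the direct summands of
members of $\LL_R$ are exactly the modules satisfying~\eqref{d.W}.
\end{theorem}

\begin{proof}
We may assume $B\neq0$.
Embed the additive group of $B$ in a divisible group $D$ of cardinality
$|B|+\aleph_0$, and so embed $B$ in the injective module
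$M=\Hom_\Z(R,D)$.
By~\eqref{d.W}, $N=M/B$ is injective.
As in Banaschewski's construction of torsion-free covers \cite{BB}, put
\[
F\ =\ \{h\in\Hom_R(K,M)\mid h(1)\in B\}.
\]
Evaluation at $1$, and composition with $M\to N$, give exact sequences
\begin{gather}
0\ \to\ \Hom_R(K/R,M)\ \to\ F\ \to\ B\ \to\ 0,\label{d.F1}\\
0\ \to\ \Hom_R(K,B)\ \to\ F\ \to\ \Hom_R(K/R,N)\ \to\ 0.\label{d.F2}
\end{gather}
(The first is exact on the right because $M$ is injective, the second
because $\Ext^1_R(K,B)=0$.)
The $K$-vector space $\Hom_R(K,B)$ is injective over $R$,
so~\eqref{d.F2} splits.

For any injective $E$, the exact sequence
$0\to\Hom_R(K/R,E)\to\Hom_R(K,E)\to E\to0$ shows that $\Hom_R(K/R,E)$ has
injective dimension $\leq1$.
Hence so do $F$ and $F^\omega$.
Moreover, by~\eqref{d.ell} with $I=\omega$, both $\Hom_R(K,B)$ and $N$
have generalized limits, and composition with the one for $N$ gives one
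for $\Hom_R(K/R,N)$.
So there is a generalized limit $\ell:F^\omega\to F$.

Let $X$ be the kernel of the surjection
$F^\omega\xrightarrow{\ell}F\to B$.
It contains $F^{(\omega)}$.
Since $\ell$ is split by the diagonal map, $\ker\ell$ is a direct summand
of $F^\omega$, and by~\eqref{d.F1},
$X\cong\ker\ell\oplus\Hom_R(K/R,M)$.
So $X$ has injective dimension $\leq1$.
Being torsion-free, it embeds in $K^{(\lambda)}$ for every
$\lambda\geq|X|$, and Lemma~\ref{L.build} applies.
If $R$ is countable, then $M$, $F$ and $X$ all have cardinality
$\leq|B|^{\aleph_0}$.

The last assertion follows with the help of Lemma~\ref{L.nec}(b).
\end{proof}

For Dedekind domains, this description of the summands is
\cite[Proposition~3.7]{CZ}.
The theorem also covers, for example, the rings $\Z[x_1,\dots,x_n]$ and
all valuation domains of rank one.

To describe $\LL_R$ itself, we must show that a large divisible part is
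really needed.

\begin{lemma}\label{L.size}
In the situation of Lemma~\ref{L.nec}, let $D_{\mathrm{tor}}$ be the
torsion submodule of $D$.
Then there are a nonzero $r\in R$ and an integer $k$ such that
$|rA_k|^{\aleph_0}\leq|D/D_{\mathrm{tor}}|$.
\end{lemma}

\begin{proof}
For $r\neq0$ and $k\geq0$, let $\delta(r,k)$ be the least cardinal greater
than all of the cardinals $|rA_k/rA_l|$ $(l\geq k)$.
Fix $r$ and $k$ at which this function takes its least value, $\delta$.
If $\delta$ is finite, the chain $(rA_l)$ stabilizes, so $rA_l=0$ for some
$l$, and the pair $r,\,l$ has the required property.

Suppose $\delta$ is infinite.
The sets $Y_n=(rA_k/rA_{k+n})^n$ have cardinality $<\delta$.
They form a tower, by reducing components and dropping the last one, and
$(rA_k)^\omega$ embeds in $\lm Y_n$.
So it suffices to find a one-to-one map
$\lm Y_n\to D/D_{\mathrm{tor}}$.

We construct integers $0=k_0<k_1<\cdots$ and elements $a_y\in D$
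$(y\in Y_n,\ n\geq0)$, starting with $a_y=0$ for the one element of $Y_0$,
so that
\begin{gather}
a_y-a_{y'}\in s_n(D\cap A_{k_n})\text{ if $y\in Y_{n+1}$ maps to
$y'\in Y_n$;}\label{d.tree1}\\
\text{the $s_na_y$ $(y\in Y_{n+1})$ are pairwise incongruent modulo
$s_n^2A_{k_{n+1}}$.}\label{d.tree2}
\end{gather}
Given $k_n$ and the $a_{y'}$ $(y'\in Y_n)$, we have
$\delta(s_n^2,k_n)\geq\delta>|Y_{n+1}|$, so we can choose $k_{n+1}>k_n$
with $|s_n^2A_{k_n}/s_n^2A_{k_{n+1}}|\geq|Y_{n+1}|$.
By Lemma~\ref{L.nec}(a), the choices of $a_y$ allowed by~\eqref{d.tree1}
then give at least $|Y_{n+1}|$ values of $s_na_y$ modulo
$s_n^2A_{k_{n+1}}$.
Well-order $Y_{n+1}$ so that each element has fewer than $|Y_{n+1}|$
predecessors, and choose the $a_y$ in turn, avoiding the values already
taken.
This achieves~\eqref{d.tree2}.

For $(y_n)\in\lm Y_n$, the $a_{y_n}$ converge to an element $a$, which
lies in $D$ by~\eqref{d.tree1} and Lemma~\ref{L.nec}(c).
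Also $a-a_{y_{n+1}}\in s_nA_{k_{n+1}}$ for every $n$.
So if $a'$ arises from a different element of $\lm Y_n$,
then~\eqref{d.tree2} gives $s_n(a-a')\neq0$ for almost all $n$.
Hence $a-a'$ is not a torsion element.
\end{proof}

\begin{corollary}\label{C.tf}
A torsion-free module $A$ over a countable commutative domain $R$ lies in
$\LL_R$ if and only if it satisfies~\eqref{d.W} and
$|A/A_{\mathrm{div}}|^{\aleph_0}\leq|A_{\mathrm{div}}|$.
\end{corollary}

\begin{proof}
Necessity follows from Lemmas~\ref{L.nec} and~\ref{L.size}, since
$|A/A_{\mathrm{div}}|\leq|A_k|=|rA_k|$.
Conversely, $A_{\mathrm{div}}$ is a $K$-vector space, so
$A=A_{\mathrm{div}}\oplus B$ for some $B$.
If $B=0$, then $A$ is injective.
Otherwise $A_{\mathrm{div}}$ is uncountable, so its dimension equals its
cardinality, and Theorem~\ref{T.domain} applies.
\end{proof}

Over $\Z$ we can handle torsion as well.
We need one more remark on cardinalities:
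\begin{equation}\label{d.tail}
\text{if $A$ is complete for a chain $(A_n)$, then
$|A_n|^{\aleph_0}\leq|A|$ for some $n$.}
\end{equation}
Indeed, in the notation of~\eqref{d.card}, only finitely many $j$ have the
property that $c_j>c_l$ for almost all $l$, since otherwise there would be
an infinite descending sequence of cardinals.
Take $n$ beyond these.
Then the countably many factors of $(\prod_{j\geq n}c_j)^{\aleph_0}$ can be
matched, one at a time, with distinct factors of $\prod_l c_l$ that are at
least as large.

Below, $p$ is a prime, $\Z(p^\infty)$ is the Pr\"ufer group, and $A[n]$
is the subgroup of $A$ annihilated by $n$.

\begin{theorem}\label{T.groups}
The class $\LL_\Z$ contains every finite direct sum of groups of the
following types.

\textup{(i)} Divisible groups.

\textup{(ii)} $\Q^{(\lambda)}\oplus B$, where $B$ is cotorsion and
$|B|^{\aleph_0}\leq\lambda$.

\textup{(iii)} $\Z(p^\infty)^{(\lambda)}\oplus B$, where $B$ is a bounded
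$p$-group and $|B|^{\aleph_0}\leq\lambda$.

\textup{(iv)} $\Z(p^\infty)^{(\lambda)}\oplus
(\Z/p^m\Z)^{(\lambda^{\aleph_0})}\oplus B$, where $\lambda$ is infinite,
$m\geq1$, $p^mB=0$ and $|B|\leq\lambda$.

Conversely, every $A\in\LL_\Z$ is such a sum, provided that
\begin{equation}\label{d.SCH}
\lambda^{\aleph_0}\ \leq\ \max(2^{\aleph_0},\lambda^+)\quad
\text{for all infinite cardinals }\lambda<|A|.
\end{equation}
\end{theorem}

By Hausdorff's formula, \eqref{d.SCH} is automatic when $|A|$ is at most
$(2^{\aleph_0})^{+\omega}$, the $\omega$th cardinal after the continuum.
It holds for all $A$ under the singular cardinal hypothesis
\cite[Theorem~5.22]{TJ}, and in particular under the generalized continuum
hypothesis.

\begin{proof}
The class $\LL_\Z$ is closed under finite direct sums and contains the
groups~(i).
It contains the groups~(ii) by Theorem~\ref{T.domain}.
For the other types, recall that a bounded group is a direct sum of cyclic
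groups, and that over $\Z/p^m\Z$ the free and the injective modules
coincide.

In~(iii), $B$ is a finite direct sum of groups each injective over some
$\Z/p^m\Z$, so by~\eqref{d.ell} there is a generalized limit
$B^\omega\to B$.
Its kernel is a $p$-group of cardinality $\leq\lambda$, hence embeds in
$\Z(p^\infty)^{(\lambda)}$, and Lemma~\ref{L.build} applies.

In~(iv), let $F=(\Z/p^m\Z)^{(\lambda)}$, and write $B\cong F/F'$.
Both $F^\omega$ and $F^{(\omega)}$ are injective over $\Z/p^m\Z$, so
$F^\omega/F^{(\omega)}$ is free over that ring.
It contains a copy of $F^\omega$ (repeat each component infinitely often),
so its rank is $\lambda^{\aleph_0}$, and we may identify it with
$(\Z/p^m\Z)^{(\lambda^{\aleph_0})}\oplus F$.
The inverse image $X\subseteq F^\omega$ of $0\oplus F'$ is a $p$-group of
cardinality $\lambda$, and Lemma~\ref{L.build} applies again.

For the converse, let $A$ satisfy~\eqref{d.chain} and~\eqref{d.SCH}, and
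write
\[
A=D\oplus B,\qquad D=A_{\mathrm{div}}\cong
\Q^{(\lambda_0)}\oplus\bigoplus\nolimits_p\Z(p^\infty)^{(\lambda_p)}.
\]
By Lemma~\ref{L.nec}, $B$ is cotorsion, and every $A_l$ projects onto $B$.
Take $r>0$ and $k$ as in Lemma~\ref{L.size}, and put
$\theta=|rA_k|^{\aleph_0}$.
Then either $\theta=1$ or $2^{\aleph_0}\leq\theta\leq\lambda_0$; and
$|rB|\leq\theta$.

We can write $B=B'\oplus C$, with $|B'|\leq\theta$ and $rC=0$.
If $\theta=1$, take $B'=0$.
Otherwise, embed $rB$ in a pure subgroup $B'$ of cardinality $\leq\theta$,
and use the fact that a pure subgroup is a direct summand when the
quotient is a direct sum of cyclic groups \cite[\S\S26,~28]{LF}.
Now $C$ is a finite direct sum of groups $C_{p,m}$ free over $\Z/p^m\Z$.
Transferring the small ones to $B'$, we may assume that each nonzero
$C_{p,m}$ has cardinality $>\theta$.
The group $\Q^{(\lambda_0)}\oplus B'$ is of type (i) or~(ii).
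So it suffices to fix a prime $p$ with $C_p=\bigoplus_mC_{p,m}\neq0$, put
$\lambda=\lambda_p$, and show that $\Z(p^\infty)^{(\lambda)}\oplus C_p$ is
a finite sum of groups of types (iii) and~(iv).

For any integer $t>0$, the group $tA_k$ is complete for the chain
$(tA_l)_{l\geq k}$, and by Lemma~\ref{L.nec}(a), $D\cap tA_k$ maps onto
each $tA_k/tA_l$.
Write $r=r'p^e$ with $r'$ prime to $p$, and let $G=r'A_k$.
It follows that $|G|\leq|D\cap G|^{\aleph_0}$, and that $G\subseteq D$ if
$D\cap G$ is finite.
Also
\[
G/(D\cap G)\ \cong\ r'B'\oplus C_p,\qquad
|D\cap G|\ \leq\ \theta\cdot|D[p^e]|,
\]
the latter because $p^eG=rA_k$.
So if $\theta=1$ and $\lambda$ were finite, we would have $C_p=0$; while
if $\theta$ were infinite and $\lambda\leq\theta$, we would have
$|C_p|\leq\theta$.
Both are excluded, so
\begin{equation}\label{d.lambda}
\text{$\lambda$ is infinite,}\qquad\lambda>\theta,\qquad
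|D\cap G|\leq\lambda,\qquad|C_p|\leq\lambda^{\aleph_0}.
\end{equation}
We make two claims:
\begin{gather}
\text{if $m$ is the largest integer with
$|C_{p,m}|^{\aleph_0}>\lambda$, then $|C_{p,m}|>\lambda$;}\label{d.top}\\
\text{for any $m$, if $|C_{p,m}|>\lambda$, then
$|C_{p,m}|=\lambda^{\aleph_0}$.}\label{d.gap}
\end{gather}

These will finish the proof.
If there is no $m$ as in~\eqref{d.top}, our group is of type~(iii).
Otherwise, split $\Z(p^\infty)^{(\lambda)}$ into finitely many copies of
itself.
The $C_{p,n}$ with $n>m$ go into a summand of type~(iii).
Those with $n<m$ and cardinality $\leq\lambda$ go, together with
$C_{p,m}$, into a summand of type~(iv).
Each remaining $C_{p,n}$ goes into a summand of type~(iv) of its own.

To prove~\eqref{d.top}, suppose $|C_{p,m}|\leq\lambda$, and let
$t=r'p^{m-1}$.
Then $|tB|\leq\lambda$ by the maximality of $m$, and so
$|tA_k|\leq\lambda$ by~\eqref{d.lambda}.
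By~\eqref{d.tail}, $|tA_l|^{\aleph_0}\leq\lambda$ for some $l$.
But $tA_l$ projects onto $tB$, which contains $p^{m-1}C_{p,m}$.
So $|C_{p,m}|^{\aleph_0}=|p^{m-1}C_{p,m}|^{\aleph_0}\leq\lambda$, a
contradiction.

To prove~\eqref{d.gap}, suppose $|C_{p,m}|>\lambda$.
Then $\lambda<|A|$, so by~\eqref{d.SCH} and~\eqref{d.lambda} it is enough
to show that $|C_{p,m}|\geq2^{\aleph_0}$.
For $l\geq0$ put
\[
W_l=A_l[p^m],\qquad
V_l=A_l[p^{m-1}]+p\,(A_l[p^{m+1}])\ \subseteq\ W_l.
\]
The formation of $W_0/V_0$ from $A$ respects direct sums.
It yields $\Z/p\Z$ on $\Z/p^m\Z$, and zero on divisible groups and on all
other cyclic groups of prime power order.
Since $|B'|<\lambda$, we get $|W_0/V_0|=|C_{p,m}|$.

Next, for $l\geq k$ the isomorphism $A/A_l\cong D/(D\cap A_l)$ gives an
exact sequence
\[
D[p]\ \to\ (A/A_l)[p]\ \to\ (D\cap A_l)/p(D\cap A_l).
\]
The last term is a homomorphic image of
$r'(D\cap A_l)\subseteq D\cap G$, so the middle term has cardinality
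$\leq\lambda$.
Hence $A_l[p^j]$ has index $\leq\lambda$ in $A[p^j]$ for every $j$, and so
\begin{equation}\label{d.index}
|W_0/W_l|\leq\lambda\quad\text{and}\quad|V_0/V_l|\leq\lambda\qquad
\text{for all }l.
\end{equation}

We finish with the argument of the open mapping theorem.
Let $\overline V_l=\bigcap_n(V_l+W_n)$ be the closure of $V_l$ in $W_0$.
Suppose all the $\overline V_l$ were open in $W_0$.
Then $\overline V_l\subseteq V_l+\overline V_{l+1}$ and
$\overline V_l\subseteq A_l$ for all $l$, so every element of
$\overline V_0$ would be the sum of a series $\sum_l(a_l+pb_l)$ with
$a_l\in A_l[p^{m-1}]$ and $b_l\in A_l[p^{m+1}]$.
Such a sum equals $\sum a_l+p\sum b_l$, and so lies in $V_0$.
Thus $V_0$ would be open, and~\eqref{d.index} would give
$|W_0/V_0|\leq\lambda$, contrary to assumption.

So some $\overline V_l$ is not open.
For infinitely many $n$ we can then choose $w_n\in W_n$ outside
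$V_l+W_{n+1}$.
The $2^{\aleph_0}$ subseries of $\sum w_n$ have sums that are pairwise
incongruent modulo $V_l$, as one sees by looking at the first term where
two of them differ.
By~\eqref{d.index},
$2^{\aleph_0}\leq|W_0/V_l|\leq|W_0/V_0|\cdot\lambda=|C_{p,m}|$, as
required.
\end{proof}

For instance, writing $\mathfrak c=2^{\aleph_0}$, the group
$\Q^{(\lambda)}\oplus\Z/p\Z$ lies in $\LL_\Z$ exactly when
$\lambda\geq\mathfrak c$.
Of the two groups
\[
\Z(p^\infty)^{(\aleph_0)}\oplus(\Z/p^2\Z)^{(\mathfrak c)}\oplus\Z/p\Z,
\qquad
\Z(p^\infty)^{(\aleph_0)}\oplus(\Z/p\Z)^{(\mathfrak c)}\oplus\Z/p^2\Z,
\]
the first lies in $\LL_\Z$ and the second does not.

\section{Categories other than module categories}\label{S.groth}

It is known that every object of a Grothendieck category is an inverse
limit of injectives; see \cite[\S2.9]{IB} and the reference given there.
For the surjective theorem we need a substitute for the coinduced modules
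of \S\ref{S.main}.
It is here that we use Lemma~\ref{L.separate} for uncountable $\kappa$.

\begin{theorem}\label{T.groth}
Let $\G$ be a Grothendieck category with generator $U$, and $\kappa$ an
infinite regular cardinal greater than the number of subobjects of $U$.
Let $A$ be an object of $\G$, and $I$ a directed set.

\textup{(a)} If $I$ has no greatest element, then $A$ is the limit of an
$I$-indexed system of injectives and monomorphisms.

\textup{(b)} If $I$ has cofinality $>\kappa$, then $A$ is the limit of an
$I$-indexed system of injectives and split epimorphisms.

\textup{(c)} If there is a faithful exact functor from $\G$ to abelian
groups which respects direct sums, then the conclusion of~\textup{(b)}
holds whenever $I$ has uncountable cofinality.
\end{theorem}

\begin{proof}
Since $\G$ has enough injectives, there is a sequence~\eqref{d.seq}.
Our calculations of kernels, products and limits in terms of elements
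remain valid in $\G$ if ``element'' is read as ``morphism from an
arbitrary object''.

(a) In $N^I$, the diagonal copy of $N$ meets each $N_i$ trivially.
Since direct limits are exact, it also meets their directed union
trivially.
So~\eqref{d.ell} holds, and the proof of Theorem~\ref{T.into} applies.

(b) By the proof of Theorem~\ref{T.onto}, it suffices to find a functor
$\Phi$ satisfying~\eqref{d.Phi}.
For a set $S$, let $\Psi(S)$ be the product of copies of $N$ indexed by
the nonempty subsets of $S$.
This is an injective object, and a morphism $X\to\Psi(S)$ amounts to a
function $\mu$ from the subsets of $S$ to $\Hom(X,N)$, subject only to
$\mu(\emptyset)=0$.
We make $\Psi$ a functor by the rule $(h_*\mu)(Y)=\mu(h^{-1}(Y))$.
For $T\subseteq S$, this embeds $\Psi(T)$ in $\Psi(S)$, and $\mu$ factors
through $\Psi(T)$ if and only if $\mu(Y)=\mu(Y\cap T)$ for all
$Y\subseteq S$.
Let
\[
\Phi(S)\ =\ \bigcup_{T\subseteq S,\ |T|<\kappa}\Psi(T)\ \subseteq\ \Psi(S).
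\]
Since $h_*$ carries $\Psi(T)$ into $\Psi(h(T))$, this is a subfunctor; and
its value on a point is $N$.

Every morphism from a subobject $V$ of $U$ to $\Phi(S)$ factors through
one of these $\Psi(T)$.
Indeed, the inverse images of the $\Psi(T)$ have union $V$, by exactness
of direct limits.
There are fewer than $\kappa$ distinct inverse images, so by regularity of
$\kappa$ one of them contains all the others.
As $\Psi(T)$ is injective, our morphism extends to $U$.
By Baer's criterion \cite[Proposition~V.2.9]{BS}, this extension property
for subobjects of a generator implies that $\Phi(S)$ is injective.

A morphism $U\to\lm\Phi(S_i)$ is a compatible family $(\mu_j)$, and as
just shown, each $\mu_j$ factors through some $\Psi(T_j)$ with
$|T_j|<\kappa$.
Given $i$, apply Lemma~\ref{L.separate}, and let
$\nu=h_*\mu_j=h'_*\mu_{j'}$.
For every $Y\subseteq Z$,
\[
\nu(Y)\ =\ \nu(Y\cap h(T_j))\ =\ \nu(Y\cap h(T_j)\cap h'(T_{j'}))
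\ =\ \nu(\emptyset)\ =\ 0.
\]
So $\mu_i=q_*\nu=0$.
Since $U$ is a generator, $\lm\Phi(S_i)=0$.

(c) The given functor respects all colimits, so by the special adjoint
functor theorem it has a right adjoint $H$.
Exactness of the functor implies that $H$ takes divisible groups to
injectives, and faithfulness that the unit of the adjunction is a
monomorphism.
So the proof of Theorem~\ref{T.onto} goes through with this $H$.
\end{proof}

Part~(c) applies to sheaves of modules on any ringed space, the functor
being the direct sum of the stalks.
In general, however, no cofinality fixed in advance will do in~(b).
The following example comes from the forcing that collapses a cardinal to
$\omega$, though its verification uses no forcing.

\begin{example}\label{E.collapse}
For any infinite cardinal $\lambda$, a Grothendieck category with an
object that is not the limit of injectives and epimorphisms over any
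directed set of cofinality $\leq\lambda$.
\end{example}

\begin{proof}[Construction and proof]
Give $\lambda$ the discrete topology and $\lambda^\omega$ the product
topology, and let $\mathbb B$ be the complete Boolean algebra of regular
open subsets of $\lambda^\omega$.
Let $\G$ be the Grothendieck category of sheaves of abelian groups on
$\mathbb B$, where a family covers $b$ if its join is $b$.
Limits in $\G$ are computed on sections.
Every covering has a refinement by pairwise disjoint elements, so local
preimages can always be glued, and epimorphisms are surjective on
sections.
If $E$ is injective, then $2E(b)=E(b)$ for all $b$.
For the functor $E\mapsto E(b)$ is represented by the sheafification of a
presheaf of torsion-free groups, on which multiplication by $2$ is a
monomorphism.

Let $A(b)=\{c\in\mathbb B\mid c\leq b\}$, with symmetric difference as
addition and meets as restriction maps.
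This is a nonzero sheaf with $2A=0$.
Suppose $A=\lm_IE_i$, where the $E_i$ are injective, the connecting maps
are epimorphisms, and $\{i_\xi\mid\xi<\lambda\}$ is cofinal in $I$.
We shall show that every map $A(b)\to E_i(b)$ is onto.
It will follow that $E_i(b)=2E_i(b)=0$ for all $i$ and $b$, contradicting
$A\neq0$.

Let $y\in E_i(b)$.
For a finite sequence $t$ of elements of $\lambda$, let $b_t$ be the meet
of $b$ with the set of all infinite sequences beginning with $t$.
We choose $k(t)\in I$ and $y_t\in E_{k(t)}(b_t)$ by recursion on the
length of $t$.
For the empty sequence, take $i$ and $y$.
For the sequence $t\xi$ obtained by appending $\xi$ to $t$, take
$k(t\xi)\geq k(t),\,i_\xi$, and let $y_{t\xi}$ be a preimage of the
restriction of $y_t$ to $b_{t\xi}$.

Fix $j\in I$.
Every finite sequence has an extension $t$ with $k(t)\geq j$, so the $b_t$
with $k(t)\geq j$ cover $b$.
The images in $E_j$ of the corresponding $y_t$ agree on overlaps, since
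$b_t$ and $b_{t'}$ are disjoint unless one of $t$, $t'$ extends the other.
They therefore glue to a section $z_j\in E_j(b)$.
For $j\leq j'$, the image of $z_{j'}$ agrees with $z_j$ on every $b_t$
with $k(t)\geq j'$, and so equals $z_j$.
Thus $(z_j)_{j\in I}$ is an element of $A(b)$, and $z_i=y$.
\end{proof}

\end{document}
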